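\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\A{{\mathbb A}}\def\HH{{\mathbb H}}\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}\def\cM{{\mathcal M}}\def\cP{{\mathcal P}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\md}{mod}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The real tropical vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the wall functions of the refined tropical vertex at $q=-1$ are generating series of Welschinger counts of real rational curves in blown-up toric surfaces. The proof rests on a real enumerative formula for relative Block--G\"ottsche invariants at $q=-1$, valid for all toric surfaces and for contact orders of either parity.
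\end{abstract}

\maketitle

\section{Introduction}

The tropical vertex group consists of formal families of symplectomorphisms of $(\C^*)^2$. The commutator of two standard generators is an ordered product indexed by the primitive vectors $\nu$ of the positive quadrant, and each factor is encoded by a wall function $f_\nu$. Gross, Pandharipande and Siebert \cite{GPS} proved that $\log f_\nu$ is a generating series of virtual numbers of $\A^1$-curves. These are rational curves in a blown-up toric surface which meet the boundary at a single point, with some contact order $k$. The proof passes through counts of rational curves with prescribed tangencies in the toric surface itself. For the $q$-deformed group, Filippini and Stoppa \cite{FS} replaced the toric counts by Block--G\"ottsche invariants \cite{BG}, and Bousseau \cite{Bou} gave an interpretation by curves of higher genus. Arg\"uz and Bousseau \cite[Section 1.3]{AB} suggested looking for a real counterpart.

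Shustin \cite[Propositions 4.1 and 5.1]{Sh2} proved that, for \emph{odd} $k$, the value at $q=-1$ of each of these toric invariants is, up to sign, a Welschinger count which does not depend on the constraint. In his theorem the Newton polygon is a right triangle with one contact on the hypotenuse, and all real contacts have odd order. For even $k$ the value is $0$ or $\infty$, and it was left without an interpretation \cite[Remark 4.2]{Sh2}. For other polygons, Shustin and Sinichkin \cite{SS} proved the invariance of Welschinger counts with conjugate pairs of points on the boundary, in any genus but only near the tropical limit. A different group of results \cite{Mi2,Bl2,Bl3,IS}, \cite[Proposition 3.2]{Sh2} recovers refined invariants from Mikhalkin's quantum index, at the cost of doubling all contact orders. None of these works counts real curves in the blown-up surfaces.

We prove the following.
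\begin{enumerate}
\item[(A)] Shustin's theorem extends to every toric surface and to arbitrary contact orders (Theorem \ref{toric}). If there are $r$ real contacts of even order and at least one of odd order, the invariant is the $r$-th moment of the quantum index, and the lower moments vanish. For even $k$ this gives a first moment, whereas the plain Welschinger count is not invariant (Remark \ref{sharp}).
\item[(B)] In each primitive class and for every $k$, the real $\A^1$-curves in the blown-up surface compute the corresponding coefficient of the commutator at $q=-1$, or its derivative if $k$ is even (Theorem \ref{A1}).
\item[(C)] In \emph{every} class, the coefficient of the refined wall function at $q=-1$ is the number of real cylinders in the blown-up surface, counted with the usual Welschinger signs (Theorem \ref{cyl}). These curves are immersed, and no virtual contributions occur.
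\end{enumerate}
The idea of reading wall functions from cylinders comes from the non-archimedean theory of Yu \cite{Yu} and Keel and Yu \cite{KY}; see also \cite{HY}. We do not define a virtual count of real $\A^1$-curves in non-primitive classes. Those classes are covered by (C).

Section \ref{s2} recalls the commutator formula, and Section \ref{s3} computes areas and signs of real curves. We prove (A) in Section \ref{s4}, and (B) and (C) in Section \ref{s5}.

\section{The refined tropical vertex}\label{s2}

We write $\omega$ for the determinant form on $\R^2$, $\bi=\sqrt{-1}$, and $[j]=(q^{j/2}-q^{-j/2})/(q^{1/2}-q^{-1/2})$. An integer vector is \emph{even} if it is divisible by $2$, and \emph{odd} otherwise.

\subsection{Refined invariants}
A \emph{degree} is a family $\Delta=(n_i)_{i\in I}$ of nonzero integer vectors which span $\R^2$ and sum to zero. We write $n_i=w_i\nu_i$ with $\nu_i$ primitive and $w_i>0$ the \emph{weight}. One index $0\in I$ is called the \emph{root}. Fix general lines $L_i$ parallel to $n_i$, for $i\ne0$. There are finitely many rational tropical curves $\Gamma$ with labelled ends directed by the $-n_i$ and with the $i$-th end on $L_i$, and they are trivalent. Let $\mu_V$ be the Mikhalkin multiplicity of a vertex $V$, and put
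\[
\widehat\mu(\Gamma)=\prod_V[\mu_V]\Big/\prod_{i\in I}[w_i],\qquad N_\Delta(q)=\sum_\Gamma\widehat\mu(\Gamma).
\]
By Pick's formula these are rational functions of $q$. The function $N_\Delta$ depends neither on the lines nor on the root \cite{IM,Bl1}. In the setting of \cite{Sh2} the root has weight $k$, and the invariant $\widehat N^{trop}_{\alpha,\alpha'}$ used there equals $[k]N_\Delta$.

\subsection{Commutators}\label{s22}
Let $\rho_1,\dots,\rho_\ell$ be primitive vectors, and let $p\in\Z_{\ge0}^\ell$ satisfy $\sum p_i\rho_i=k\nu$ with $k>0$ and $\nu$ primitive. Assume that the vectors $p_i\rho_i$ span $\R^2$. For $g\in G_p=\prod_iS_{p_i}$, let $\Delta_g$ consist of the root vector $-k\nu$ and of one vector $j\rho_i$ for each $j$-cycle of the $i$-th component of $g$. Put
\begin{equation}\label{Omega}
\Omega_p(q)=\frac{[k]}{|G_p|}\sum_{g\in G_p}\sgn(g)\,N_{\Delta_g}(q).
\end{equation}

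In the \emph{standard case} $\ell=\ell_1+\ell_2$, the first $\ell_1$ vectors $\rho_i$ equal $(1,0)$, and the others equal $(0,1)$. On the quantum torus $X^nX^{n'}=q^{\omega(n,n')/2}X^{n+n'}$ consider the automorphisms
\[
\Ad\exp\sum_{j\ge1}\frac{(-1)^{j-1}\,t_i^jX^{j\rho_i}}{j\,(q^{j/2}-q^{-j/2})}.
\]
Let $\widehat S$ be their product over $i\le\ell_1$ and $\widehat T$ their product over $i>\ell_1$. The theorem of Filippini and Stoppa \cite{FS} (see also \cite[Section 6]{Bou}) states that $\widehat T^{-1}\widehat S\widehat T\widehat S^{-1}$ is the slope-ordered product of the automorphisms
\[
\theta_\nu=\Ad\exp\sum_{k,p}\frac{\Omega_p\,t^pX^{k\nu}}{q^{1/2}-q^{-1/2}},\qquad \nu\in\Z_{>0}^2\text{ primitive},
\]
where the sum is over $k\ge1$ and $\sum p_i\rho_i=k\nu$. The \emph{refined wall function} is
\begin{equation}\label{wall}
\widehat f_\nu=\exp\sum_{k,p}[k]\,\Omega_p\,t^p .
\end{equation}
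If $\omega(\nu,n)=1$, its coefficient of $t^p$ is the coefficient of $t^pX^{n+k\nu}$ in $\theta_\nu(X^n)$. At $q=1$ it is the wall function of \cite{GPS}.

\section{Quantum index and Welschinger signs}\label{s3}

\subsection{Rational curves}
For $n=(n',n'')\in\Z^2$ put $s^n=(s^{n'},s^{n''})$ and $m_n(x,y)=x^{n''}y^{-n'}$, so that $m_n(s^l)=s^{\omega(l,n)}$. A \emph{curve of degree $\Delta$} is a map
\[
\varphi(u)=c\prod_{i\ne0}(u-u_i)^{n_i},\qquad c\in(\C^*)^2,
\]
with distinct $u_i\in\C$, up to affine changes of $u$. Put $u_0=\infty$. In a toric surface whose fan contains the rays $\nu_i$, the curve has a contact of order $w_i$ at $u_i$ with the divisor $D_{\nu_i}$. The contact point has coordinate $z_i=(m_{\nu_i}\circ\varphi)(u_i)$, and we call $M_i=z_i^{w_i}$ its \emph{moment}. Weil reciprocity gives the Menelaus relation
\begin{equation}\label{men}
\prod_{i\in I}(-z_i)^{w_i}=1 .
\end{equation}

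Complete $\nu_0$ to a basis $\nu_0,\nu'$ of $\Z^2$. A parametrization is \emph{normalized} if $m_{\nu'}(c)=\pm1$ and $\sum_{i\ne0}w_iu_i=0$. The matrix $(\partial\log M_i/\partial u_j)_{i,j\ne0}$ is symmetric, and it is the matrix of the quadratic form
\[
H(\eta)=\sum_{i<j}\omega(n_i,n_j)\frac{(\eta_i-\eta_j)^2}{u_j-u_i},\qquad \eta\in\C^{I\setminus0}/\C(1,\dots,1).
\]
A normalized curve is locally determined by $z_0=m_{\nu_0}(c)$ and the $u_i$. By \eqref{men}, the Jacobian of the map $\varphi\mapsto(M_i)_{i\ne0}$ therefore equals $\det H$ up to a nowhere vanishing factor.

A \emph{real degree} is a degree with an involution $i\mapsto\bar\imath$ which fixes $0$ and satisfies $n_{\bar\imath}=n_i$. Write $I=R\sqcup S\sqcup\bar S$, where $R$ is the set of fixed, or \emph{real}, ends. The \emph{merged degree} $\Delta^\flat$ consists of the vectors $n_a^\flat=n_a$ for $a\in R$ and $n_a^\flat=2n_a$ for $a\in S$. Their weights are denoted by $w_a^\flat$. An \emph{oriented real curve} $\xi$ is a map $\varphi$ with $c$ real and $u_{\bar\imath}=\bar u_i$, up to increasing real affine changes of $u$. It has a unique normalized parametrization. The form $H$ is real on the subspace $\eta_{\bar\imath}=\bar\eta_i$, and $\sgn H$ denotes the sign of its determinant there.

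Order $(R\setminus0)\cup S$ so that the real $u_a$ increase, and put
\[
\kappa(\xi)=\frac12\sum_{a<b}\omega(n_a^\flat,n_b^\flat),\qquad \iota(\xi)=\kappa(\xi)+1-\frac12\sum_{i\in I}w_i .
\]
Modulo $2$ these numbers do not depend on the places of the even vectors in the order. By Pick's formula $\iota$ is an integer.

\subsection{The area}
Let $\HH$ be the open upper half-plane, and let $\log|\cdot|$ and $\arg$ act on $(\C^*)^2$ coordinatewise. Put
\[
\cA(\xi)=\frac1{\pi^2}\int_\HH(\log|\varphi|)^*\omega=\frac1{\pi^2}\int_\HH(\arg\varphi)^*\omega .
\]
The two integrals agree because $d\log x\wedge d\log y$ vanishes on the curve. For $S=\emptyset$ this is the quantum index of \cite{Mi2}. In general it differs from that of \cite{Bl2} by a term given by the arguments of the non-real contact points. Let $u_a^+$ be the point of $\{u_a,\bar u_a\}$ lying in $\overline\HH$, and let $z_a^+$ be the corresponding contact point. The next lemma is a version of Blomme's computation \cite{Bl2}.

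\begin{lemma}\label{area}
With arguments in $[0,\pi]$ and $a,b\in(R\setminus0)\cup S$, we have
\begin{equation}\label{eqarea}
\cA(\xi)=\sum_{a<b}\omega(n_a^\flat,n_b^\flat)\Big(\frac12-\frac1\pi\arg\big(u_b^+-\overline{u_a^+}\big)\Big).
\end{equation}
Moreover,
\begin{equation}\label{eqkappa}
\cA(\xi)+\frac2\pi\sum_{a\in S}w_a\arg z_a^+\equiv\kappa(\xi)\pmod 2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\log|\varphi|=\log|c|+\sum n_a^\flat h_a$ with $h_a=\frac12\log|(u-u_a)(u-\bar u_a)|$. By continuity it is enough to compute $\int_\HH dh_a\wedge dh_b$ for non-real $u_a,u_b$. On $\R$ we have $h_a-h_b=\operatorname{Re}L$, where $L=\log\big((u-\overline{u_a^+})/(u-\overline{u_b^+})\big)$ is holomorphic in $\HH$. Stokes' formula and the residue theorem give
\[
\int_\HH dh_a\wedge dh_b=\operatorname{Re}\int_\R L\,dh_b=\operatorname{Re}\big(\pi\bi L(u_b^+)\big),
\]
which proves \eqref{eqarea}. The product formula for the moments shows that
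\[
\sum_{a\in S}w_a\arg z_a^+\equiv\frac12\sum_{a<b}\omega(n_a^\flat,n_b^\flat)\arg\big(u_b^+-\overline{u_a^+}\big)\pmod\pi,
\]
because the factors $u_a^+-u_b^+$ with $a,b\in S$ cancel in pairs up to sign. This gives \eqref{eqkappa}.
\end{proof}

\subsection{The sign}
Put $\gamma(u)=\varphi'/\varphi=\sum n_i/(u-u_i)$. The following is Hermite's theorem on Bezoutians in our notation.

\begin{lemma}\label{hermite}
The form $H$ is nondegenerate if and only if $\gamma$ has no zero in $\C$. In that case, for a real curve and a general $v\in\R^2$, the signature $\tau$ of $H$ is the sum of $\sgn\omega(\gamma'(u),\gamma(u))$ over the real $u$ with $\gamma(u)\in\R v$.
\end{lemma}

\begin{proof}
For $\eta(u)=(1/(u-u_i))_i$ one checks that
\[
H(\eta(u),\eta(u'))=\omega(\gamma(u),\gamma(u'))/(u-u').
\]
By Cauchy's determinant, any $|I|-2$ of the vectors $\eta(u)$ form a basis modulo constants. So a zero of $\gamma$ gives a vector in the kernel. If $\gamma$ has no zero, then $\omega(\gamma(u),v)$ has $|I|-2$ simple zeros. They give an orthogonal basis with $H(\eta(u))=\omega(\gamma'(u),\gamma(u))\ne0$. Conjugate pairs of zeros contribute $0$ to the signature.
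\end{proof}

For a real curve which is immersed and birational onto its image, let $\sol(\xi)$ be the number of $u\in\HH$ mapped to real points, each counted with the intersection multiplicity of its branch with the conjugate branch. For a nodal curve this is the number of solitary nodes. A small perturbation of the branches shows that $\sol(\xi)$ is congruent modulo $2$ to the intersection number of $\varphi(\HH)$ with the real locus.

Call $\xi$ \emph{regular} if $H$ is nondegenerate, the points $\varphi(u_i)$ are distinct, and $m_{\nu_i}\circ\varphi$ has a nonzero differential at $u_i$ for all $i\in I$. Such a curve is immersed, and it is birational onto its image by the Riemann--Hurwitz formula. For $i\in R$, let $\eps_i=1$ if $|m_{\nu_i}\circ\varphi|$ increases at $u_i$ along the oriented circle $\PP^1(\R)$, and let $\eps_i=-1$ otherwise (cf.\ \cite{IS}). Define
\[
W(\xi)=(-1)^{\sol(\xi)}\prod_{i\in R,\ w_i\text{ even}}\eps_i .
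\]
The proof of the next lemma follows Mikhalkin's comparison of the quantum index with the logarithmic rotation number \cite{Mi2}.

\begin{lemma}\label{sign}
For a regular curve, $W(\xi)=(-1)^{\iota(\xi)+|S|}\sgn H$.
\end{lemma}

\begin{proof}
Consider the map $\phi=\frac1\pi\arg\varphi$ from $\HH$ to $\R^2/\Z^2$. It extends to the closed disc blown up at the points $u_a^+$, $a\in R\cup S$. The real arcs go to $0$. The circle or half-circle over $u_a^+$ goes to a loop of class $-n_a^\flat$ on the geodesic $\omega(x,\nu_a)=\vartheta_a$, where $\vartheta_a=\frac1\pi\arg z_a^+$. Off these geodesics the degree of $\phi$ is
\[
d(x)=\cA(\xi)+\sum_aw_a^\flat\Big(\{\vartheta_a-\omega(x,\nu_a)\}-\frac12\Big),
\]
where braces denote the fractional part. Indeed, both sides are locally constant (as $\sum n_a^\flat=0$), and they have the same jumps and the same integral. For a general small vector $v$, formula \eqref{eqkappa} now gives
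\begin{equation}\label{d1}
d(v)+d(-v)\equiv2\kappa-2\sum_{a\in S}w_a\pmod4 .
\end{equation}

Next we count the preimages of $\pm v$ directly. They lie near $\phi^{-1}(0)$. The interior points of this set contribute $2\sol(\xi)$ modulo $4$. Near the real arcs $\pi\phi(u+\bi y)=y\gamma(u)+O(y^2)$, so the arcs contribute $\tau$ by Lemma \ref{hermite}. Near a real $u_i$, in polar coordinates $(\varrho,\theta)$,
\[
\pi\phi=\theta n_i+\varrho\sin\theta\,(b_i+O(\varrho)),\qquad \sgn\omega(b_i,n_i)=\eps_i .
\]
Hence each of the directions $\theta=\pi j/w_i$, $0<j<w_i$, gives one preimage of $\{\pm v\}$, of sign $\eps_i$. The directions $0$ and $\pi$ give none. Therefore
\begin{equation}\label{d2}
d(v)+d(-v)\equiv2\sol(\xi)+\tau+\sum_{i\in R}\eps_i(w_i-1)\pmod4 .
\end{equation}
Modulo $4$, the term $\eps_i(w_i-1)$ differs from $w_i-1$ only if $w_i$ is even and $\eps_i=-1$, and then by $2$. Likewise $\tau$ differs from $|I|-2$ only if $\sgn H=-1$, and then by $2$. Comparing \eqref{d1} with \eqref{d2} gives the claim.
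\end{proof}

From now on we use Lemma \ref{sign} to define $W(\xi)$ whenever $H$ is nondegenerate.

\section{Toric surfaces at $q=-1$}\label{s4}

Let $\Delta$ be a real degree. A \emph{constraint} is a point $z\in(\C^*)^I$ which satisfies $z_{\bar\imath}=\bar z_i$ and \eqref{men}. Let $\cM(\Delta,z)$ be the set of oriented real curves with contact points $z_i$, where at the even real ends both $z_i$ and $-z_i$ are allowed. In other words, at each real end we prescribe the moment.

\begin{theorem}\label{toric}
Let $\Delta$ be a real degree with $r$ even real ends, and let $P$ be the product of their weights. For a general constraint $z$, the set $\cM(\Delta,z)$ is finite and consists of regular curves. If $\Delta$ has an odd real end, then $N_{\Delta^\flat}$ is finite at $q=-1$, and
\begin{equation}\label{main}
\sum_{\xi\in\cM(\Delta,z)}W(\xi)\,e^{h\cA(\xi)}=2P\,N_{\Delta^\flat}(-1)\,h^r+O(h^{r+1}).
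\end{equation}
If all real ends are even and $r\ge2$, the same sum equals $P\,h^rN_{\Delta^\flat}(-e^h)+O(h^{r-1})$, and $N_{\Delta^\flat}$ has at most a double pole at $-1$.
\end{theorem}

Each real curve has two orientations. For $r=0$ the theorem therefore says that the Welschinger count equals $N_{\Delta^\flat}(-1)$, which contains \cite[Propositions 4.1 and 5.1]{Sh2}. Now take the curves of \cite[Section 4]{Sh2} with $k$ even and at least one odd real contact. They exist only if \eqref{men} has a real solution $z_0$. In that case, orienting each curve so that $\eps_0=1$, we obtain
\[
\sum_\xi(-1)^{\sol(\xi)}\cA(\xi)=\lim_{q\to-1}\frac{k}{[k]}\,\widehat N^{trop}_{\alpha,\alpha'}(q).
\]

\subsection{Degenerations}\label{s41}
Let $\Theta$ be a stable tree with ends labelled by $I$. We draw the root at the top and orient all edges, including the ends, towards it. For $A\subset I\setminus0$ put $n_A=\sum_An_i$ and $M_A=\prod_AM_i$. For an edge $E$, the symbols $n_E$ and $M_E$ refer to the set of ends below $E$. Near the stratum of $\overline\cM_{0,I}$ given by $\Theta$ we use the standard coordinates
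\[
u_i=v_{E_1}+s_{E_1}\big(v_{E_2}+s_{E_2}(\cdots+s_{E_{j-1}}v_{E_j})\big),
\]
where $E_1,\dots,E_j$ is the path from the top vertex to the end $i$. The numbers $v_E$ of the edges entering a vertex are distinct, and they are normalized with respect to affine changes. Every sequence of curves has a subsequence which \emph{converges to} some $\Theta$: all $s_E$ tend to $0$, and the $v_E$ at each vertex have distinct limits.

Put $c_V=c$ at the top vertex. For an edge $E$ entering $V$, with lower vertex $V'$ if it is bounded, put
\begin{equation}\label{rec}
b_E=c_V\prod_{E'\ne E}(v_E-v_{E'})^{n_{E'}},\qquad c_{V'}=s_E^{n_E}\,b_E ,
\end{equation}
where $E'$ runs over the edges entering $V$. The \emph{vertex curve} is $\varphi_V=c_V\prod_E(u-v_E)^{n_E}$. Substitution, together with \eqref{men} at each vertex, gives
\begin{equation}\label{zi}
z_i=m_{\nu_i}(b_i)(1+O(s)),\qquad M_E=\pm m_{n_E}(b_E)(1+O(s)),
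\end{equation}
with errors analytic in $(v,s)$. Call $V$ \emph{flat} if all vectors entering it are multiples $k_E\nu$ of one primitive vector $\nu$. Along a convergent sequence, \eqref{zi} has three consequences.
\begin{enumerate}
\item[(D1)] If $n_E=0$, then $M_E\to\pm1$.
\item[(D2)] If $E$ and $E'$ enter a flat vertex, then $M_E^{k_{E'}}M_{E'}^{-k_E}\to\pm1$.
\item[(D3)] If $E$ enters $V$, then $\omega(\log|c_V|,n_E)=\log|M_E|+O(1)$.
\end{enumerate}
Call a constraint \emph{non-resonant} if none of the finitely many monomials which can occur in (D1), or in (D2) with $k_Ek_{E'}\ne0$, equals $\pm1$. These are nonconstant monomials in the $z_i$, $i\ne0$.

\subsection{Proof of Theorem \ref{toric}}
Take an odd real end as the root if there is one. A general $z$ is non-resonant, and the lines $L_a=\{x:\omega(x,\nu_a)=\log|z_a|\}$ are general for $\Delta^\flat$. All curves in $\cM(\Delta,z)$ are regular, by Sard's theorem and because none of the derivatives in the definition of regularity vanishes identically.

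\smallskip\emph{Step 1: moving to the tropical limit.}
Let $\ev$ be the map which sends an oriented real curve to $(M_i)_{i\in R\setminus0}$ and $(z_a)_{a\in S}$. It is proper over the non-resonant constraints. Indeed, consider a sequence converging to $\Theta$ whose image has a non-resonant limit. By (D1) and (D2), all $n_E$ are nonzero and no vertex is flat. By (D3), all $\log|c_V|$ are bounded. Then \eqref{rec} shows that $\Theta$ has no bounded edge, so a subsequence converges in the space of curves.

Put $z_i(\lambda)=z_i|z_i|^{\lambda-1}$ for $\lambda\ge1$. Along this ray the monomials above stay away from $\pm1$. Let $U$ be a small simply connected neighbourhood of a segment of the ray. On each component of $\ev^{-1}(U)$, the sign $W$ is the local degree of $\ev$ up to a constant factor, by Lemma \ref{sign} (cf.\ \cite{Bl3}). By \eqref{eqkappa}, the area on such a component depends only on the arguments of the $z_a$. So the left side of \eqref{main} is the same for $z$ and for every regular value $z(\lambda)$. This remains true for any union of components.

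\smallskip\emph{Step 2: the limit system.}
We now adapt the correspondence theorems of \cite{Mi1,Sh1} to oriented curves. Let $\lambda\to\infty$, and let curves in $\cM(\Delta,z(\lambda))$ converge to $\Theta$. Again all $n_E$ are nonzero and no vertex is flat. By (D3) and \eqref{rec},
\[
c_V=e^{\lambda x_V}\widehat c_V,\qquad s_E=e^{-\lambda l_E}\widehat s_E ,
\]
where $x_V\in\R^2$ and $l_E\ge0$ are constant, and $\log|\widehat c_V|$ and $\log|\widehat s_E|$ are bounded. We have $x_V-x_{V'}=l_En_E$.

Conjugation acts on $\Theta$. The quotient $\Gamma$ is a tropical curve of degree $\Delta^\flat$ with ends on the lines $L_a$. It has no bivalent vertex, since $\Theta$ has no flat one. As the lines are general, $\Gamma$ is trivalent and all $l_E$ are positive. The fixed locus is a subtree $\Gamma_\R\subset\Gamma$ whose ends are exactly the real ends. We call its edges and vertices real. We choose the coordinates equivariantly and compatibly with the orientation, so that $s_E>0$ on real edges. A real vertex has \emph{type} $j\in\{0,1,2\}$ if $j$ of the two edges of $\Gamma$ entering it are non-real.

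The variables with hats satisfy \eqref{rec}. By \eqref{zi}, the equations for our curves converge, together with their derivatives, to the \emph{limit system}
\[
m_{\nu_i}(\widehat b_i)=z_i/|z_i|\qquad(i\ne0;\ \text{up to sign at even real ends}).
\]
In a solution of this system, every vertex curve has a nondegenerate form $H_V$. By Lemma \ref{hermite}, this can fail only at a vertex of type $2$ whose two pairs $v_E,\bar v_E$ and $v_{E'},\bar v_{E'}$ have the same real part. But then $M_E=M_{\bar E}$, which is a resonance.

An infinitesimal deformation of a solution preserves all $m_{n_E}(\widehat b_E)$. Hence it preserves all vertex curves, and then all $\widehat s_E$. So the solutions are nondegenerate and finite in number. By the implicit function theorem and the boundedness above, for large $\lambda$ the set $\cM(\Delta,z(\lambda))$ is in bijection with the solutions of the limit systems for all choices of $\Gamma$, $\Gamma_\R$ and $\Theta$.

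In a limit system all $m_{n_E}(\widehat b_E)$ have modulus $1$. This determines $\log|\widehat c_V|$ from the $v_E$. On a real bounded edge, $\widehat s_E>0$ then exists if and only if $\widehat b_E$ and $\widehat c_{V'}$ lie in the same quadrant, and it is unique.

\smallskip\emph{Step 3: weights of the solutions.}
By \eqref{eqarea}, $\cA(\xi)$ tends to the sum of the areas $\cA_V$ of the real vertex curves. Let $S_V$ be the product of the $s_E$ above $V$. Substitute $\eta_i=\sum|S_V|^{1/2}\eta_E$, summed over the edges $E$ on the path to $i$, where $V$ is the vertex which $E$ enters. Then $H$ tends to $\bigoplus_V(|S_V|/S_V)H_V$. A pair of conjugate vertices contributes $-1$ to $\sgn H$. So does a vertex of type $1$, where $H_V$ is the real part of a complex form of rank one.

At a vertex of type $0$, name the entering edges $A,B$ so that $\omega(n_A,n_B)=\mu_V$. Then $\sgn H_V=\sgn(v_B-v_A)$. If $v_A<v_B$ at all such vertices, then $2\kappa\equiv\sum_{V\in\Gamma}\mu_V$ modulo $4$. Reversing the order at $V$ changes $\kappa$ by $\mu_V$. By Lemma \ref{sign}, the weight $W(\xi)e^{h\cA(\xi)}$ therefore tends to $\epsilon\prod_{V\text{ real}}\wt(V)$, where
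\[
\wt(V)=\begin{cases}
e^{h\mu_V/2}&\text{for type $0$ and }v_A<v_B,\\
(-1)^{\mu_V-1}e^{-h\mu_V/2}&\text{for type $0$ and }v_A>v_B,\\
e^{h\cA_V}&\text{for type }1,\\
\sgn H_V\cdot e^{h\cA_V}&\text{for type }2.
\end{cases}
\]
The sign $\epsilon$ depends only on $\Gamma$ and $\Gamma_\R$. If there is no vertex of type $2$, exactly $|S|$ vertices of $\Gamma$ are non-real or of type $1$, and $\epsilon$ equals
\[
\epsilon_\Gamma=\prod_{V\in\Gamma}\bi^{\,\mu_V-1}\prod_{a\in R\cup S}\bi^{\,1-w_a^\flat}.
\]

\smallskip\emph{Step 4: non-real branches.}
Let $V$ have type $1$, and let the non-real branch of $\Gamma$ entering $V$ have $j$ ends. The labels can be distributed between the two conjugate branches of $\Theta$ in $2^{j-1}$ ways. Fix one way, and solve the limit system on one branch from the ends upwards.

A vertex $V'$ whose entering edges in $\Theta$ have weights $w,w'$ gives $\mu_{V'}/(4ww')$ values of $\widehat c_{V'}$, where $\mu_{V'}$ is the multiplicity in $\Gamma$. A bounded edge of weight $w$ gives $w$ values of $\widehat s_E$. At $V$, normalize the three points to be $0,v,\bar v$ with $|v|=1$, and fix the quadrant of $\widehat c_V$. If $w$ is the weight of the edge at $v$, the remaining equation prescribes $v^{\mu_V/(2w)}$. Its roots are non-real by non-resonance. Altogether, for each quadrant there are
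\[
K_V=\mu_V\prod_{V'}\mu_{V'}\Big/\prod_aw_a^\flat
\]
choices, where the products run over the vertices and ends of the branch.

\smallskip\emph{Step 5: the real subtree.}
Fix $\Gamma$ and $\Gamma_\R$. For a real edge $E$ and a quadrant $\sigma\in\{\pm1\}^2$, let $F_E(\sigma,h)$ be the sum of $\prod\wt(V)$ over all solutions, with all labellings, of the part of the system below $E$ for which $\widehat c_{V'}$ lies in $\sigma$. Here $V'$ is the lower vertex of $E$. For a real end $i\ne0$, let $F_i(\sigma)=1$ if $m_{n_i}(\sigma)=\sgn M_i$, and $F_i(\sigma)=0$ otherwise. By Steps 2--4, if $E$ leaves a vertex $V$ of type $0$, then
\begin{equation}\label{F}
\begin{split}
F_E(\sigma)={}&e^{h\mu_V/2}F_A\big((-1)^{n_B}\sigma\big)F_B(\sigma)\\
&+(-1)^{\mu_V-1}e^{-h\mu_V/2}F_A(\sigma)F_B\big((-1)^{n_A}\sigma\big).
\end{split}
\end{equation}
If $V$ has type $1$ and $A$ is its real entering edge, then $F_E(\sigma)=(K_V+O(h))F_A(\sigma)$.

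Let $r_E$ be the number of even real ends below $E$, where an end other than the root lies below itself. Let $w_E$ be the weight of $n_E$. Reversing the orientations of all real vertex curves below $E$ gives
\begin{equation}\label{par}
F_E\big((-1)^{n_E}\sigma,-h\big)=(-1)^{r_E+w_E-1}F_E(\sigma,h).
\end{equation}
Indeed, the reversal replaces $h$ by $-h$ in $\wt(V)$, and it introduces a sign exactly when $V$ meets an odd number of even real edges.

We claim that one of the following holds for each real edge $E$.
\begin{enumerate}
\item[(a)] No odd end of $\Gamma$ lies below $E$, and $F_E=h^{r_E-1}(\beta_E+O(h^2))$ on all quadrants.
\item[(b)] The vector $n_E$ is odd, and $F_E=h^{r_E}(\beta_E+O(h))$ on the two quadrants where $m_{n_E}$ has the sign prescribed by \eqref{men}. On the other two, $F_E=0$.
\item[(c)] The vector $n_E$ is even, some odd end of $\Gamma$ lies below $E$, and $F_E=O(h^{r_E+1})$.
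\end{enumerate}
Here $\beta_E=0$ if a vertex of type $2$ or an edge of kind (c) lies below $E$. Otherwise $\beta_E$ is the product, over the vertices below $E$, of $K_V$ for type $1$ and of $\mu_V$ for type $0$ with $\mu_V$ even.

We argue by induction. The claim is clear for the ends. By \eqref{par}, it suffices to prove (a) with $O(h)$ in place of $O(h^2)$, and (c) with $O(h^{r_E})$. This settles the edges leaving vertices of types $1$ and $2$. Let $E$ leave a vertex of type $0$. If one of the entering edges, say $B$, is of kind (a), then \eqref{F} gives
\[
F_E(\sigma)=F_A(\sigma)\,h^{r_B}\big(\mu_V\beta_B+O(h)\big),
\]
as required. Otherwise $F_E=O(h^{r_E})$. If $\mu_V$ is even, one of $A,B,E$ is of kind (c), and $F_E=O(h^{r_E+1})$. If $\mu_V$ is odd, then $n_A,n_B$ form a basis modulo $2$, so each term of \eqref{F} is supported on one quadrant. The coefficients of $h^{r_E}$ then add up to $2\beta_A\beta_B$, and by \eqref{par} they are equal on the two admissible quadrants. This proves the claim.

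\smallskip\emph{Step 6: comparison with $\widehat\mu(\Gamma)$.}
The only subtree $\Gamma_\R$ without a vertex of type $2$ is the one spanned by the real ends. Only this subtree can contribute to the leading order. Put $\beta=\prod_{\mu_V\text{ even}}\mu_V/\prod_{a\in S}w_a^\flat$. For $q^{1/2}=\bi e^{h/2}$ we have $[j]\sim\bi^{j-1}$ if $j$ is odd, and $[j]\sim\bi^{j-1}jh/2$ if $j$ is even.

Suppose that the root is odd. The vertices of $\Gamma$ entered by a branch without odd ends have even multiplicity, and they are as many as the even ends of $\Gamma$. There are further vertices of even multiplicity exactly when $\Gamma$ has an edge of kind (c). So $\widehat\mu(\Gamma)(-1)=0$ in that case, and $\widehat\mu(\Gamma)(-1)=\epsilon_\Gamma\beta/P$ otherwise. Applying (b) to the root edge, we find that the curves tending to $\Gamma$ contribute
\begin{equation}\label{one}
2P\,\widehat\mu(\Gamma)(-1)\,h^r+O(h^{r+1}).
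\end{equation}
If all real ends are even, then (a) applies to the root edge, with $r_E=r-1$. The contribution is $4\epsilon_\Gamma\beta h^{r-2}+O(h^r)$. This agrees with $Ph^r\widehat\mu(\Gamma)(-e^h)$, since $\Gamma$ has two more ends than vertices. Summation over $\Gamma$ completes the proof.\qed

\begin{remark}\label{sharp}
(1) For even $k$ the plain Welschinger count is not invariant. Take real ends $(1,0)$, $(1,0)$, $(0,1)$, $(0,3)$ with positive $z_i$, and the root $(-2,-4)$. Let the four lines be $y=0$, $y=y_0$, $x=0$, $x=1$. For $0<y_0<1$ there are three tropical curves, with vertex multiplicities $(1,1,6)$, $(1,3,2)$, $(1,3,2)$, where the last entry belongs to the top vertex. For $y_0>1$ there are two, with multiplicities $(1,3,4)$ and $(1,3,2)$. We have $\eps_0=1$ exactly when $v_A<v_B$ at the top vertex. So by \eqref{F} each tropical curve carries two real curves, of Welschinger sign $\epsilon_\Gamma$. The plain counts are $2(-1+1+1)=2$ and $2(-1+1)=0$. The first moments are $-6+2+2$ and $-4+2$, in agreement with $N_\Delta=q+1+q^{-1}$.

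(2) The higher terms of \eqref{main} depend on $z$ in general. For example, the parabola $y=c(x-z_1)(x-z_2)$ has $\cA^2=1$ if $z_1z_2>0$, and $\cA^2=0$ if $z_1z_2<0$.
\end{remark}

\section{Blown-up surfaces}\label{s5}

\subsection{Real $\A^1$-curves}
Let $\rho_i$, $p$, $k$, $\nu$ be as in \eqref{Omega}, not necessarily in the standard case. We omit the indices with $p_i=0$. Let $Y$ be the blow-up of a smooth toric surface, whose fan contains all rays in use, at general real points $\zeta_i\in D_{\rho_i}$. Consider normalized maps
\[
\varphi=c\prod_iA_i(u)^{\rho_i},
\]
where the $A_i$ are pairwise coprime monic polynomials of degrees $p_i$. Let $\Sigma$ be the set of those maps for which $m_{\rho_i}\circ\varphi=\zeta_i$ at every root of $A_i$, for all $i$. An \emph{$\A^1$-curve of class $p$} is a map satisfying the stronger conditions $m_{\rho_i}\circ\varphi\equiv\zeta_i\bmod A_i$. These say that its lift to $Y$ meets the strict transform of the toric boundary only at $u=\infty$, where the contact order is $k$.

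A \emph{splitting} of $p$ is a degree with root $-k\nu$ obtained by writing each $p_i\rho_i$ as a sum of positive multiples of $\rho_i$. We say that the resulting ends \emph{belong to} $i$. In this subsection $p$ is primitive.

\begin{lemma}\label{compact}
Take a sequence of normalized curves whose degree is a splitting of $p$, such that $z_a\to\zeta_i$ for each end $a$ belonging to $i$. Then a subsequence converges to an element of $\Sigma$. The set $\Sigma$ is finite.
\end{lemma}

\begin{proof}
Let the sequence converge to a tree $\Theta$. Let $p(E)_i$ be the total weight of the ends below $E$ which belong to $i$. Then $M_E\to\zeta^{p(E)}$. Since $\zeta$ is general, (D1) gives $n_E\ne0$, and (D2) shows that the vectors $p(E)$ entering a flat vertex are proportional. As $p$ is primitive, the top vertex is not flat.

Suppose that there is another non-flat vertex, and take a highest one. The vectors $n_E$ on the path from it to the top are positive multiples of each other. By \eqref{rec}, $\log|c_V|$ cannot be bounded at both ends of this path, which contradicts (D3). So all other vertices are flat, and hence only ends belonging to the same $i$ collide. At the top vertex $\log|c|$ is bounded, and the first claim follows. It implies that the complex constructible set $\Sigma$ is compact in an affine space, hence finite.
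\end{proof}

Let $\xi\in\Sigma$ be real, and keep its coefficient $c$ fixed. Let $\cP$ be the affine space of tuples $(A_i)$ of real monic polynomials of degrees $p_i$ whose roots, taken together, sum to zero. For a tuple near $\xi$, the function $\psi_i=\log(m_{\rho_i}\circ\varphi/\zeta_i)$ has a small branch near the roots of $A_i$. The $1$-form
\[
\sum_i\sum_{A_i(u)=0}\psi_i(u)\,du=-\sum_i\operatorname*{Res}_{A_i=0}\ \psi_i\,\frac{dA_i}{A_i}
\]
is analytic on $\cP$ near $\xi$. It is closed, because the matrix of $H$ is symmetric. Write it as $d\Psi$ with $\Psi(\xi)=0$. By \eqref{men}, the values $\psi_i(u)$ at all the roots sum to zero. Hence the critical points of $\Psi$ are the tuples with $\psi_i\equiv0\bmod A_i$ for all $i$, that is, the $\A^1$-curves. Define
\[
W^Y(\xi)=(-1)^{\iota(\xi)}\ind_\xi\Psi ,
\]
where $\ind$ is the local degree of the gradient. This number is $0$ if $\xi$ is not an $\A^1$-curve. Note that $\cA$ and $\iota\bmod2$ remain continuous when parallel ends collide, by \eqref{eqarea} and the definition of $\kappa$.

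For $g\in G_p$, let $\widetilde\Delta_g$ be the real splitting in which a $j$-cycle gives a real end $j\rho_i$ if $j$ is odd, and two conjugate ends $\frac j2\rho_i$ if $j$ is even. Then $\widetilde\Delta_g^\flat=\Delta_g$ and $(-1)^{|S|}=\sgn g$. Choose a general constraint $z^g$ with $z_a=\zeta_ie^{\delta_a}$ for $a$ belonging to $i$, where the $\delta_a$ are small. After a translation in the torus we may assume that $\sum w_a\delta_a=0$. For even $k$, such a constraint exists if and only if $\prod(-\zeta_i)^{p_i}>0$. We assume this, since otherwise $\Sigma$ has no real element. By Lemma \ref{compact}, each curve in $\cM(\widetilde\Delta_g,z^g)$ is close to a real $\xi\in\Sigma$. Let $W_g(\xi)$ be the sum of the signs $W$ of the curves close to $\xi$.

\begin{lemma}\label{local}
We have $W^Y(\xi)=|G_p|^{-1}\sum_g\sgn(g)W_g(\xi)$. If $\xi$ is an immersed $\A^1$-curve transversal to the exceptional divisors, then $W^Y(\xi)=(-1)^{\sol(\xi)}\eps_0^{k-1}$, with $\sol$ computed in $Y$.
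\end{lemma}

\begin{proof}
Let $\cP_g=\{u\in\prod_i\C^{p_i}:gu=\bar u,\ \sum u=0\}$, and let $\pi_g:\cP_g\to\cP$ send roots to polynomials. The coordinates on $\cP_g$ are the points $u_a$ of a curve of degree $\widetilde\Delta_g$. The function $\Psi\circ\pi_g$ has Hessian $H$, and its critical points are isolated because $\Sigma$ is finite. The curves counted by $W_g(\xi)$ have the same coefficient $c$ as $\xi$. They are the solutions of $d(\Psi\circ\pi_g)=\sum w_a\delta_a\,du_a$ near $\pi_g^{-1}(\xi)$. By Lemma \ref{sign},
\begin{equation}\label{Wg}
\sgn(g)W_g(\xi)=(-1)^{\iota(\xi)}\sum_{x\in\pi_g^{-1}(\xi)}\ind_x(\Psi\circ\pi_g).
\end{equation}

Khimshiashvili's formula \cite{Kh} states that the index of a real analytic function $f$ at a regular or isolated critical point $x$ equals $1-\chi$ of the link of $\{f\le f(x)\}$ at $x$. By the local conic structure of semianalytic sets, this link may be cut out by any nonnegative analytic function with an isolated zero at $x$. Let $L$ be the link of $\{\Psi\le0\}$ at $\xi$. Then the sum in \eqref{Wg} equals $|\pi_g^{-1}(\xi)|-\chi(\pi_g^{-1}L)$.

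Every fibre of $\bigsqcup_g\cP_g\to\cP$ has exactly $|G_p|$ points. Indeed, the root sequences of a real tuple form one $G_p$-orbit, and for each of them the solutions $g$ of $gu=\bar u$ form a coset of its stabilizer. Therefore
\[
\sum_g\big(|\pi_g^{-1}(\xi)|-\chi(\pi_g^{-1}L)\big)=|G_p|\,(1-\chi(L))=|G_p|\ind_\xi\Psi ,
\]
which proves the first claim.

In the second case the roots are simple and $H$ is nondegenerate, so $\ind_\xi\Psi=\sgn H$. Perturb $\xi$ to a regular curve $\xi'$ in the toric surface. Lemma \ref{sign} gives $W^Y(\xi)=(-1)^{|S|}W(\xi')$, where $|S|$ is the number of pairs of non-real roots. The perturbation preserves the parity of $\sol$ in the toric surface. The blow-up lowers the intersection number of each of these $|S|$ pairs of conjugate branches by one, and the claim follows.
\end{proof}

\begin{theorem}\label{A1}
Let $p$ be primitive, and let $\xi$ run over the oriented real $\A^1$-curves of class $p$. If $k$ is odd, then
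\[
\frac12\sum_\xi W^Y(\xi)=\frac{\Omega_p}{[k]}\Big|_{q=-1}.
\]
If $k$ is even and $\prod(-\zeta_i)^{p_i}>0$, then
\[
\frac12\sum_\xi W^Y(\xi)\,\cA(\xi)=k\,\frac{\Omega_p}{[k]}\Big|_{q=-1}.
\]
\end{theorem}

\begin{proof}
Some $p_i$ is odd, so each $\widetilde\Delta_g$ has an odd real end. Its only possible even real end is the root. Apply \eqref{main} with $r=0$ or $r=1$, multiply by $\sgn g$, average over $G_p$, and let the $\delta_a$ tend to $0$. The result follows from Lemma \ref{local} and \eqref{Omega}.
\end{proof}

\subsection{Real cylinders}
We return to the standard case. Let $\nu\in\Z^2_{>0}$ be primitive, and let $p$ be \emph{any} vector with $\sum p_i\rho_i=k\nu$, $k\ge1$. Fix $\rho_*\in\Z^2$ with $\omega(\nu,\rho_*)=1$. Consider the curves
\begin{equation}\label{two}
\varphi=c\,u^{\rho_*}\prod_iA_i(u)^{\rho_i},\qquad m_{\rho_i}\circ\varphi\equiv\zeta_i\bmod A_i,\qquad (m_{\rho_*}\circ\varphi)(0)=\zeta_* ,
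\end{equation}
with $A_i$ as before and $A_i(0)\ne0$. They meet the boundary of $Y$ only at $0$ and $\infty$, and they do so transversally. After blowing up $\zeta_*$ they become the $\A^1$-curves of the primitive class $(p,1)$, with contact order $1$. So for large $\zeta_*$ they form finitely many algebraic families. We call such a curve a \emph{cylinder} if the ratios of the roots of $\prod A_i$ stay bounded along its family as $\zeta_*\to+\infty$.

\begin{theorem}\label{cyl}
For general real $\zeta_1,\dots,\zeta_\ell$ and large $\zeta_*>0$, all curves \eqref{two} are immersed and transversal to the exceptional divisors. Let $W_p$ be the sum of the Welschinger signs $(-1)^{\sol}$ of the unoriented real cylinders of class $p$ in $Y$. Then
\[
\widehat f_\nu\big|_{q=-1}=1+\sum_pW_p\,t^p .
\]
In particular, $W_p$ depends neither on the blown-up points nor on $\rho_*$.
\end{theorem}

\begin{proof}
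\emph{Step 1: immersion.}
For general $(\zeta,\zeta_*)$, each curve moves holomorphically with $\zeta_*$, and the multiplicities of its roots stay constant. Let a dot denote the derivative with respect to $\log\zeta_*$. The rational $1$-form $\alpha=\omega(\dot\varphi/\varphi,d\varphi/\varphi)$ on $\PP^1$ does not depend on how the family is parametrized. It has residue $1$ at $0$, and at most simple poles at $0$ and $\infty$.

At a root of $A_i$ of multiplicity $j$, complete $x=m_{\rho_i}$ to monomial coordinates $(x,y)$, and choose a local parameter $v$ with $y\circ\varphi=v^j$ throughout the family. Then $x\circ\varphi=\zeta_i+O(v^j)$, so $\alpha=O(v^{j-1})\,dv$. Thus $\alpha$ has no other poles, and $\alpha=du/u$. This form has no zeros. Hence all roots are simple and $\varphi$ is an immersion. By Lemma \ref{local}, $W^Y$ is the Welschinger sign.

\smallskip\emph{Step 2: separating the cylinders.}
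Consider a complex curve whose degree is a splitting of $(p,1)$. With $a$ running over the ends other than $*$ and $0$, put
\[
\md=\log\frac{\max|u_a-u_*|}{\min|u_a-u_*|},\qquad \Lambda=\log|z_*|,\qquad B=1+\max\big|\log|z_a|\big| .
\]
Take a sequence with $\Lambda/B\to+\infty$ which converges to a tree. Call the path from $*$ to the root the \emph{spine}. At a vertex $V$ of the spine, let $n$ be the entering vector along the spine, and let $n'$ be any other entering vector. The latter is a nonzero vector in the closed positive quadrant. By (D3),
\[
\omega(\log|c_V|,n)=\Lambda+o(\Lambda),\qquad\omega(\log|c_V|,n')=o(\Lambda).
\]
So $n$ and $n'$ are independent, and $\Lambda^{-1}\log|c_V|\to n'/\omega(n',n)$.

Now $\md=-\sum\log|s_E|+O(1)$, summed over the bounded edges of the spine. By \eqref{rec}, $\md/\Lambda$ therefore has a limit, which lies in a fixed finite set. This limit is $0$ exactly when all the points $n'/\omega(n',n)$ coincide, that is, when all $n'$ are multiples of $\nu$. Fix $\delta>0$ smaller than the positive elements of this set. Then there is a constant $C$ such that $\md\ne\delta\Lambda$ whenever $\Lambda>CB$.

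In the region $\Lambda>CB$, the curves with $\md<\delta\Lambda$ thus form an open and closed subset. For large $\zeta_*$, the curves \eqref{two} in this subset are exactly the cylinders, because the ratios of roots are Puiseux series in $\zeta_*^{-1}$. The region is stable under $z\mapsto z(\lambda)$, so Step 1 of the proof of Theorem \ref{toric} applies to this subset. If $C$ is large enough, the curves tending to a tropical curve $\Gamma$ lie in the subset if and only if all edges joining the spine of $\Gamma$ are parallel to $\nu$. Otherwise a diagonal sequence would contradict the previous paragraph. By Lemma \ref{local} and \eqref{one} with $r=0$,
\begin{equation}\label{Wp}
W_p=\frac1{|G_p|}\sum_{g\in G_p}\sgn(g)\sum_\Gamma\widehat\mu(\Gamma)(-1),
\end{equation}
where $\Gamma$ runs over these tropical curves only.

\smallskip\emph{Step 3: summation.}
Removing the spine from such a $\Gamma$ leaves a partition of the cycles of $g$ into blocks, and for each block a tropical curve $\Gamma_j$ whose outgoing vector is a multiple $k_j\nu$ of $\nu$. Conversely, take any such collection. Its outgoing ends lie on distinct parallel lines and start at distance $O(B)$ from the origin. The end $*$ reaches these lines near the point $\Lambda\nu$. Since $\omega(\nu,\rho_*+j\nu)=1$ for all $j$, there is exactly one spine which absorbs these ends one after another, and its vertices have multiplicities $k_j$. The ends $*$ and $0$ have weight $1$, so
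\[
\widehat\mu(\Gamma)=\prod_j[k_j]^2\,\widehat\mu(\Gamma_j).
\]
A permutation with a partition of its cycles is the same as a partition of the underlying set with a permutation of each block. By the exponential formula and \eqref{Omega}, the right side of \eqref{Wp} is therefore the value at $q=-1$ of the coefficient of $t^p$ in \eqref{wall}.
\end{proof}

\end{document}
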